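\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\underline{d}}
\newcommand{\Gd}{\mathbf{Gl}_{\underline{d}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
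\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\TN}{\mathcal{T}_{[N]}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\ov}{\overline}

\begin{document}

\title[On normal crossing desingularizations]{On normal crossing desingularizations of quiver Grassmannians and orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct desingularizations with simple normal crossing boundary for quiver Grassmannians and orbit closures, in any characteristic, under a finiteness condition which holds for representation-finite algebras and for gen-finite modules. For a representation-finite algebra we also determine the singular locus of every orbit closure, and use this to construct a desingularization which is an isomorphism over the whole smooth locus. This strengthens results of Crawley-Boevey and Sauter, of Pressland and Sauter, and of Zwara.
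\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a basic finite-dimensional algebra over an algebraically closed field $K$ of any characteristic. All modules are finite-dimensional. The submodules of dimension vector $\dd$ of a module $M$ form the quiver Grassmannian $\Gr_A\binom{M}{\dd}$. The isomorphism class of a module $N$ of dimension vector $\dd$ is an orbit $\mcO_N$ of the group $\Gd$ in the representation variety $\Rep_A(\dd)$. For Dynkin quivers, the quiver Grassmannians were desingularized by Cerulli Irelli, Feigin and Reineke \cite{CFR}, and the orbit closures by Reineke \cite{R}. Crawley-Boevey and Sauter \cite{CBS} treated all representation-finite algebras, assuming characteristic zero for orbit closures. Pressland and Sauter \cite{PS} extended their results to gen-finite modules over any algebra. For such modules the orbit closures had also been desingularized by Zwara \cite{Z2}.

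The desingularizations in these papers are projective birational morphisms from smooth varieties. Hironaka's theorem asks for two more properties: the boundary should have normal crossings, and smooth points should be left alone. The second can fail for the construction of \cite{CBS} even for a quadric cone, see \S\ref{s:quadric}. We obtain the first property for all of the varieties above, and both properties for orbit closures over representation-finite algebras.

Let $\Omega$ be a smooth dense open subset of a variety $X$. By a \emph{normal crossing desingularization} of $(X,\Omega)$ we mean a projective morphism $\pi$ from a smooth variety to $X$ which is an isomorphism over $\Omega$, and for which the set $\pi^{-1}(X\setminus\Omega)$ is a divisor with simple normal crossings.

We write $\gen(M)$ and $\cogen(M)$ for the categories of quotients and of submodules of finite direct sums of copies of $M$. A category of modules is \emph{of finite type} if it has only finitely many indecomposables up to isomorphism, and $M$ is \emph{gen-finite} or \emph{cogen-finite} if the corresponding category is of finite type. If $N$ is a quotient of $M$, let $\TN$ be the set of submodules $U\subseteq M$ with $M/U\cong N$.

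\begin{thm}\label{t:grass}
Let $A$ be arbitrary, let $N$ be a quotient of $M$, and suppose that $\gen(M)\cap\cogen(N)$ is of finite type. Then $(\ov{\TN},\TN)$ has an $\Aut(M)$-equivariant normal crossing desingularization.
\end{thm}

If $N$ is cogen-finite, there is no condition on $M$. If $M$ is gen-finite, every irreducible component of $\Gr_A\binom{M}{\dd}$ has the form $\ov{\TN}$, so the theorem applies to all of them. By duality the same holds for the components when $M$ is cogen-finite.

\begin{thm}\label{t:orbit}
If $N$ is gen-finite or cogen-finite, then $(\ov{\mcO_N},\mcO_N)$ has a $\Gd$-equivariant normal crossing desingularization.
\end{thm}

Both theorems are proved in \S\ref{s:nc}, by blowing up explicit Fitting ideals on a Grassmannian of subfunctors.

Now let $A$ be representation-finite. In order to leave the smooth points of an orbit closure alone, we first find them. Write $[L,L']=\dim\Hom_A(L,L')$. If $N\in\ov{\mcO_M}$ then $[Z,M]\le[Z,N]$ for all $Z$. Let $\mcZ$ be the category of those $Z$ for which equality holds, and let $[\mcZ]$ be the ideal of maps which factor through $\mcZ$. As usual $\tau$ and $\tau^-$ are the Auslander--Reiten translates.

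\begin{thm}\label{t:smooth}
If $A$ is representation-finite, then $\ov{\mcO_M}$ is smooth at a point $N$ if and only if
\[
\dim \bigl(\Hom_A(\tau^-N,N)/[\mcZ]\bigr)=[N,N]-[M,M].
\]
\end{thm}

Sufficiency comes from a known bound on the tangent space, see \cite[\S3]{Z3} and \cite{RZ}. For Dynkin quivers of types A and D the bound is attained \cite{RZ,BZ}, but in general it is not. For example, if $M=A=K[x]/(x^2)$ and $N$ is semisimple, the left hand side is $4$ and the tangent space has dimension $3$. We show in \S\ref{s:smooth} that it is always attained at a smooth point. This leads to our main result for orbit closures.

\begin{thm}\label{t:strong}
Let $A$ be representation-finite, let $X$ be a closed $\Gd$-stable subset of $\Rep_A(\dd)$, and let $\Omega$ be any smooth dense open $\Gd$-stable subset of $X$. Then $(X,\Omega)$ has a $\Gd$-equivariant normal crossing desingularization. In particular, every orbit closure has one which is an isomorphism over its whole smooth locus.
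\end{thm}

The construction, in \S\S\ref{s:graded}--\ref{s:weighted}, makes one weighted blow-up for each orbit outside $\Omega$, with weights given by the radical filtration of the module category. This produces an orbifold, to which we apply Bergh's destackification theorem \cite{Be}. The pattern of blowing up strata in order of dimension is that of MacPherson and Procesi \cite{MP}, but we cannot assume that transversal slices are cones. The exceptional divisors carry the singularities of orbit closures for the standard form $\ov A$ of $A$, and in characteristic $2$ this algebra need not be isomorphic to $A$, see \cite{BGRS}. It is Theorem~\ref{t:smooth} which ensures that no new singular points appear.

In characteristic zero the mere existence of such desingularizations follows from the equivariant form of Hironaka's theorem, and the point there is their description in terms of modules. General resolution theorems in positive characteristic have recently been announced \cite{Hu,Ti}; we make no use of them. For quiver Grassmannians we do not obtain an isomorphism over the whole smooth locus. In \S\ref{s:comm} we show that, with no finiteness hypothesis at all, the method of \cite{CBS,PS} fails for every choice of recollement.

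\section{Normal crossing desingularizations}\label{s:nc}

We prove Theorems \ref{t:grass} and \ref{t:orbit} together, and refer to them as the Grassmannian case and the orbit case.

In the Grassmannian case, let $M_0$ be the intersection of the kernels of all maps $M\to N$. Every point of $\ov{\TN}$ contains $M_0$, and $\gen(M)\cap\cogen(N)$ is unchanged if $M$ is replaced by $M/M_0$. So we assume $M_0=0$. In the orbit case we may assume by duality that $N$ is cogen-finite. We factor out the annihilator of $N$ from $A$ and put $M=A$. In both cases
\[
\mcC=\gen(M)\cap\cogen(N)
\]
is of finite type and contains $M$ and $N$.

For $L\in\cogen(N)$, let $\mathrm{t}L$ be the sum of the images of all maps $M\to L$. Then $\mathrm{t}L\in\mcC$, and $\Hom_A(C,\mathrm{t}L)=\Hom_A(C,L)$ for $C\in\mcC$. Thus $\mcC$ has kernels, so the endomorphism algebra of an additive generator has global dimension at most $2$, and hence has invertible Cartan matrix. It follows that an object $L$ of $\mcC$ is determined up to isomorphism by the numbers $[C,L]$ with $C\in\mcC$.

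\subsection*{A Grassmannian of subfunctors}
The use of subfunctors, and of exact sequences as in the next lemma, follows Zwara \cite{Z2}.

Let $T$ be the scheme of quotient modules of $M$ with the dimension vector of $N$ in the Grassmannian case, and the representation scheme for this dimension vector in the orbit case. For a commutative $K$-algebra $R$, a point of $T(R)$ gives an $A\otimes R$-module $L$. Let $Y(R)$ be the set of pairs $(L,F)$ with $L\in T(R)$ and $F$ an $R$-linear subfunctor of $\Hom_A(-,L)$ on $\mcC$, such that each $F(C)$ is a direct summand of rank $[C,N]$ of the $R$-module $\Hom_K(C,L)$. In the Grassmannian case we also require $F(M)$ to contain the quotient map $M\to L$. Then $Y$ is a closed subscheme of a product of Grassmann bundles over $T$, so $Y\to T$ is projective.

\begin{lem}\label{l:seq}
For any $K$-point $(L,F)$ of $Y$ there is an exact sequence
\[
0\to Z\xrightarrow{g}N\oplus Z\xrightarrow{p}L\to0
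\]
with $Z\in\mcC$, such that $F$ is the image of $\Hom_A(-,p)$.
\end{lem}

\begin{proof}
Choose $Z'\in\mcC$ and a map $p\colon Z'\to L$ which generates $F$. It is surjective, since $F$ contains the quotient map in the Grassmannian case, and $F(A)=\Hom_A(A,L)$ in the orbit case. Put $Z=\mathrm{t}(\ker p)$. Then $[C,Z']=[C,Z]+[C,N]$ for all $C\in\mcC$, so $Z'\cong N\oplus Z$. Since $\dim L=\dim N$, it follows that $Z=\ker p$.
\end{proof}

For $Z\in\mcC$ we define a variety $V_Z$. A point consists of an injective map $g\colon Z\to N\oplus Z$ and one further datum. In the Grassmannian case this is a map $w\colon M\to N\oplus Z$ inducing a surjection onto $\coker g$. In the orbit case it is a basis of $\coker g$ at each vertex. In both cases $V_Z$ is smooth over the affine space $\Hom_A(Z,N\oplus Z)$. Taking $L=\coker g$ and $F=\coker\Hom_A(-,g)$ gives a morphism $V_Z\to Y$, and by the lemma the images of these morphisms cover $Y$.

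\begin{lem}\label{l:chart}
The morphisms $V_Z\to Y$ are smooth. In particular $Y$ is smooth.
\end{lem}

\begin{proof}
We use the lifting criterion. Let $R$ be a finite-dimensional commutative local $K$-algebra, let $(L,F)\in Y(R)$, and suppose that its reduction modulo a proper ideal $I$ comes from a point of $V_Z(R/I)$. The projection onto $L/IL$ lifts to an element $p\in F(N\oplus Z)$. By Nakayama's lemma $p$ is surjective, and so are the maps
\[
\Hom_A(C,N\oplus Z)\otimes R\to F(C).
\]
These split over $R$, so their kernels commute with reduction modulo $I$. Taking $C=Z$, we can lift $g$ so that $pg=0$. Then $\coker g\to L$ is a surjection between free $R$-modules of the same rank, so an isomorphism. In the orbit case this gives the required basis. In the Grassmannian case, taking $C=M$, we can lift $w$ so that $pw$ is the quotient map.
\end{proof}

\subsection*{The boundary}
We need the basic property of complete collineations, compare \cite{V}.

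\begin{lem}\label{l:cc}
Let $I_k$ be the ideal of $k\times k$ minors of a generic $b\times a$ matrix, with $a\le b$. The blow-up of $I_1\cdots I_a$ is smooth. Locally on it $I_k=(u_1^ku_2^{k-1}\cdots u_k)$, where $u_1,\dots,u_a$ are part of a system of coordinates.
\end{lem}

\begin{proof}
Blow up $I_1$. On a standard chart the matrix is $u_1$ times a matrix with one entry equal to $1$. Row and column operations bring it to the form $u_1\operatorname{diag}(1,g')$, where $u_1$ and the entries of $g'$ are part of a system of coordinates. Thus $I_k=u_1^kI_{k-1}(g')$, and we use induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:grass} and \ref{t:orbit}]
For an indecomposable $C\in\mcC$, let $n_C$ and $z_C$ be its multiplicities in $N$ and $Z$. A map $g\colon Z\to N\oplus Z$ induces, modulo the radical, a matrix $g_C$ of size $(n_C+z_C)\times z_C$. The key observation is that the entries of all the $g_C$ together are linearly independent linear forms in $g$. Thus $V_Z$ is smooth over the product of these spaces of matrices.

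The map $g$ splits if and only if every $g_C$ is injective. If it splits, then $L\cong N$. Conversely if $L\cong N$, then $F=\Hom_A(-,L)$ by dimensions, so $p$ splits. Hence the set $Y^\circ$ where $L\cong N$ is open and dense in $Y$. So $Y$ maps onto $\ov{\TN}$ or $\ov{\mcO_N}$. It is an isomorphism over $\TN$ or $\mcO_N$, since there the spaces $\Hom_A(C,L)$ form vector bundles, and $L\mapsto(L,\Hom_A(-,L))$ is an inverse.

Let $F$ now be the universal subfunctor. Define a coherent sheaf $\mcG_C$ on $Y$ as the quotient of $F(C)$ by the images of all $F(f)$, where $f\colon C\to C'$ is a radical map in $\mcC$. Its pullback to $V_Z$ is $\coker g_C$. Thus its Fitting ideals $\operatorname{Fitt}_j\mcG_C$ with $j\ge n_C$ pull back to the ideals $I_k(g_C)$ with $k\le z_C$, where $I_k$ is the unit ideal for $k\le0$.

Let $\widetilde Y$ be the blow-up of $Y$ in the product of these Fitting ideals, for all $C$ and $j\geq n_C$. It is equivariant and is an isomorphism over $Y^\circ$. Blowing up commutes with smooth base change, so by Lemmas \ref{l:chart} and \ref{l:cc} it is smooth and the complement of $Y^\circ$ has normal crossings. The crossings are simple, because each of the smooth divisors $u_k=0$ is defined globally, by the ideal $I_kI_{k-1}^{-2}I_{k-2}$.
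\end{proof}

\section{Smooth points of orbit closures}\label{s:smooth}

From now until \S\ref{s:ex}, the algebra $A$ is representation-finite. In this section $X=\ov{\mcO_M}$ and $N\in X$.

Write $A$ as a quotient of a path algebra $KQ$. For representations $W,W'$ of $Q$ by free modules of finite rank over a commutative $K$-algebra, consider
\[
d\colon\bigoplus_i\Hom(W_i,W'_i)\to C^1=\bigoplus_{\alpha\colon i\to j}\Hom(W_i,W'_j),\qquad d(f)_\alpha=W'_\alpha f_i-f_jW_\alpha .
\]
Its kernel is the module of homomorphisms, and we denote its cokernel by $\sE(W,W')$. The cokernel commutes with base change, and over $K$ it is $\Ext^1_{KQ}(W,W')$. Over a domain, we write $\sF(W,W')$ for $\sE(W,W')$ modulo torsion. For $W=W'=N$ the image of $d$ is the tangent space to the orbit, and
\[
T_NX/T_N\mcO_N\subseteq\Ext^1_A(N,N)\subseteq\sE(N,N).
\]
Let $\mcE$ be the space of $\xi\in\Ext^1_A(N,N)$ with $\beta^*\xi=0$ for all $\beta\colon Z\to N$ with $Z\in\mcZ$.

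\begin{lem}[compare \cite{Z3,RZ}]\label{l:bound}
We have $T_NX/T_N\mcO_N\subseteq\mcE$, and $\mcE$ is dual to $\Hom_A(\tau^-N,N)/[\mcZ]$.
\end{lem}

\begin{proof}
If $Z\in\mcZ$, then by semicontinuity $[Z,x]$ is constant for $x\in X$ near $N$. Since $X$ is reduced, the spaces $\Hom_A(Z,x)$ form a subbundle there. So every $\beta\colon Z\to N$ lifts to any first order deformation of $N$ in $X$, which means that $\beta^*$ kills the class of the deformation. The second claim follows from the Auslander--Reiten formula $\Ext^1_A(-,N)\cong D\underline{\Hom}_A(\tau^-N,-)$, since $\mcZ$ contains the projectives.
\end{proof}

The codimension of $\mcO_N$ in $X$ is $[N,N]-[M,M]$. So to prove Theorem~\ref{t:smooth} it remains to show that $\mcE\subseteq T_NX/T_N\mcO_N$ when $N$ is a smooth point. We assume that it is, and replace $X$ by its smooth locus for the rest of the section.

\subsection*{Good families}
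Let $\sN$ be the tautological family of modules on $X$. Let $\sW$ be a family of $A$-modules over the local ring of a smooth variety $B$ at a point $b$, with closed fibre $W$. We consider $\sE(\sW,\sN)$ over the local ring of $B\times X$ at $(b,N)$. Call $\sW$ \emph{good} if this module is free at all primes of height at most one, and $\sF(\sW,\sN)$ is free. In this case let
\[
T(\sW)=\ker\bigl(\sE(W,N)\to\sF(\sW,\sN)\otimes K\bigr).
\]

\begin{lem}\label{l:two}
The family $\sN$ over $(X,N)$ is good, and $T(\sN)=T_NX/T_N\mcO_N$.
\end{lem}

\begin{proof}
Let $\sN_1,\sN_2$ be the two pullbacks of $\sN$ to $X\times X$, and consider the map $d$ for this pair. Its rank is constant on products of orbits, and its generic rank is $r=\dim X$.

Let $\mcO_L$ be an orbit of codimension one, so that $[L,L]=[M,M]+1$. If $[L,M]=[L,L]$, then the spaces $\Hom_A(L,x)$ form a vector bundle near $L$, and the identity of $L$ extends to isomorphisms $L\cong x$ for all nearby $x$. This is absurd, so $[L,M]=[M,M]$. Similarly $[M,L]=[M,M]$. Thus $d$ has constant rank outside a subset of codimension at least two, giving the first condition.

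The image of $d$ defines a rational map $\Phi$ from $X\times X$ to the Grassmannian of $r$-dimensional subspaces of $C^1$. It is regular at a point if and only if $\sF(\sN_1,\sN_2)$ is free there, and this module is then the pullback of the universal quotient. It is regular on $\mcO_M\times\mcO_M$, and $\Phi(x,x)=T_xX$ for $x\in\mcO_M$. So it suffices to show that $\Phi$ is regular at $(N,N)$.

We first show that it is regular at $(L,L)$, for $L$ as above. Here $d$ has rank $r-1$. Over the local ring we can write $C^1=C'\oplus C''$, with $C''\subseteq\im d$ free of rank $r-1$. The fibre of $C''$ is $T_L\mcO_L$. Since the ring is factorial, the saturation of $\im d$ is generated by $C''$ and a single vector $v\in C'$. So the component in $C'$ of
\[
d(\mathrm{id})=\sN_2-\sN_1
\]
is $hv$ for some function $h$. It vanishes on the diagonal. But $v$ does not vanish at the generic point of the diagonal, because $\Phi$ is regular there. Thus $h(L,L)=0$. Choose $\xi\in T_LX\setminus T_L\mcO_L$ and differentiate in the direction $(0,\xi)$. We find that the class of $\xi$ modulo $T_L\mcO_L$ is a multiple of $v(L,L)$. Hence $v(L,L)\ne0$, and $\Phi$ is regular at $(L,L)$.

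Near $(N,N)$, represent $\Phi$ by a Pl\"ucker vector $p$ whose coordinates have no common factor. Its zeros are the points where $\Phi$ is not regular. On the diagonal $p=h'q$, where $q$ is a nowhere vanishing Pl\"ucker vector for the tangent bundle of $X$, and $h'$ is a regular function. If $h'(N)=0$, then $h'$ vanishes on a prime divisor. This divisor avoids $\mcO_M$, so it meets an orbit of codimension one, contrary to the last paragraph. Thus $p(N,N)\ne0$.
\end{proof}

\begin{lem}\label{l:ext}
If $\sW$ is good, there is a good family $\sW'$ and a map $f\colon W'\to W$ of closed fibres such that $f^*T(\sW)=0$ and $(f^*)^{-1}T(\sW')\subseteq T(\sW)$.
\end{lem}

\begin{proof}
Choose generators $\eta_1,\dots,\eta_m$ of the torsion submodule of $\sE(\sW,\sN)$. Their values at $(b,N)$ span $T(\sW)$. They define an extension
\[
0\to\sN^m\to\sW'\to\sW\to0
\]
over the local ring of $B'=B\times X$ at $(b,N)$. It splits at the generic point, so $\sW'$ satisfies the relations of $A$. The map $f$ on closed fibres has $f^*T(\sW)=0$.

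Now work over the local ring of $B'\times X$, writing $\sN'$ for the family from the last factor. There is an exact sequence
\[
\Hom(\sN^m,\sN')\xrightarrow{\partial}\sE(\sW,\sN')\to\sE(\sW',\sN')\to\sE(\sN,\sN')^m\to0,
\]
and $\partial$ is generically zero. By hypothesis and Lemma~\ref{l:two}, the second and fourth terms are free at any prime of height at most one. At such a prime $\partial$ therefore vanishes, and the third term is free too. The complex
\[
0\to\sF(\sW,\sN')\to\sF(\sW',\sN')\to\sF(\sN,\sN')^m\to0
\]
is exact except possibly in the middle, and its end terms are free. The kernel of the right hand map is torsion-free, and it contains the free module $\sF(\sW,\sN')$, with equality in height at most one. As the ring is normal, the two are equal. So the complex is split exact. Thus $\sW'$ is good, and the left hand map is injective on closed fibres, which is the last assertion.
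\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
We claim that the map $f$ in Lemma~\ref{l:ext} belongs to the ideal $\rad+[\mcZ]$ of the module category. Decomposing $W$ and $W'$ into indecomposables, it suffices to show that if $i\colon Z\to W'$ and $p\colon W\to Z$ satisfy $pfi=1_Z$, then $Z\in\mcZ$.

Over the local ring of $X$ at $N$, consider
\[
\sE(Z,\sN)\xrightarrow{p^*}\sE(W,\sN)\to\sF(\sW,\sN)|_{\{b\}\times X}.
\]
This is injective on closed fibres, for if $p^*\xi\in T(\sW)$ then $\xi=i^*f^*p^*\xi=0$. Since the target is free, so is $\sE(Z,\sN)$. Thus $d$ has constant rank near $N$ for the pair $(Z,\sN)$. So $[Z,N]=[Z,M]$, proving the claim.

Starting with $\sW_0=\sN$, we obtain good families $\sW_k$ and maps $\cdots\to W_2\to W_1\to W_0=N$. The radical of the module category is nilpotent, by the Harada--Sai lemma. So the composite $W_k\to N$ lies in $[\mcZ]$ for large $k$, and hence kills every $\xi\in\mcE$. Repeated use of the last assertion of Lemma~\ref{l:ext} gives $\xi\in T(\sN)=T_NX/T_N\mcO_N$.
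\end{proof}

\section{Degeneration to a graded algebra}\label{s:graded}

\subsection*{The radical filtration}
The next two lemmas are known. The first is a form of the radical layers theorem of Igusa and Todorov \cite{IT} and Iyama \cite{I}, and the second describes the standard form of Bongartz and Gabriel \cite{BG}. We include proofs. That of the first imitates the proof of smoothness for Nakajima quiver varieties.

Let $\Delta$ be the Auslander--Reiten quiver of $A$. Choosing irreducible maps for the arrows gives a full functor from the path category $K\Delta$ to the category $\ind A$ of indecomposables. For a non-projective vertex $y$, the arrows $\gamma\colon w\to y$ make up the right hand map of an almost split sequence. Lift the components of the left hand map to elements $q_\gamma\in K\Delta(\tau y,w)$, and let $\sigma\gamma$ be the part of $q_\gamma$ of length one. The $\sigma\gamma$ form a basis for the span of the arrows starting at $\tau y$. Put
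\[
r_y=\sum_\gamma\gamma\, q_\gamma,\qquad m_y=\sum_\gamma\gamma\,\sigma\gamma,\qquad \Pi=K\Delta/(m_y).
\]
By exactness of the almost split sequences, the kernel $I$ of the functor lies in $(r_y)+JI$, where $J$ is the arrow ideal. So a nilpotent representation of $\Delta$ satisfying the relations $r_y$ is a functor on $\ind A$. We write $\gr$ for the graded category associated to the radical filtration.

\begin{lem}\label{l:layers}
For any set $\mcZ$ of vertices, the natural full functor $\Pi/[\mcZ]\to\gr(\ind A/[\mcZ])$ is an isomorphism.
\end{lem}

\begin{proof}
Let $V$ be the projective representation of $\Pi/[\mcZ]$ at a vertex, truncated above some degree. It is generated by one element of degree $0$. We shall add terms of degree at least $2$ to the maps $V_\gamma$ so that the relations $r_y$ hold. The result is a representation of $\ind A/[\mcZ]$ generated by the same element, and the lemma follows by comparing dimensions.

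We remove the components of the $r_y$ one degree at a time. For this we need, for each $k\ge1$, the surjectivity of the map
\[
(\xi_\gamma)\mapsto\Bigl(\sum_{\gamma\colon w\to y}\xi_\gamma V_{\sigma\gamma}+V_\gamma\xi_{\sigma\gamma}\Bigr)_y
\]
from families of maps of degree $k+1$ to families of maps $V_{\tau y}\to V_y$ of degree $k+2$. By the trace pairing, a linear form vanishing on the image is a family of maps $\phi_y\colon V_y\to V_{\tau y}$ of degree $-k-2$. Put $\phi_y=0$ for $y$ projective.

Take $\gamma\colon w\to y$ with $y$ non-projective. Test the form on the family with $\xi_{\sigma\gamma}=\eta$ which vanishes on the other basis elements $\sigma\gamma'$ and on all arrows not starting at $\tau y$. This gives $\tr((\phi_yV_\gamma+V_\beta\phi_w)\eta)=0$ for all $\eta$ of degree $k+1$. Here $\beta$ is a fixed linear combination of arrows $\tau w\to\tau y$, and its term is absent if $w$ is projective. Hence $\phi_yV_\gamma=-V_\beta\phi_w$, so the kernels of the $\phi_y$ form a subrepresentation. It contains the generator, for reasons of degree. Thus $\phi=0$.
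\end{proof}

In particular $\Pi=\gr\ind A$. Let $\ov A=(\gr\End_A(A))^{op}$. For an $A$-module $L$ we have the graded $\ov A$-module $\ov L=\gr\Hom_A(A,L)$.

\begin{lem}\label{l:standard}
We have $\Hom_{\ov A}(\ov L,\ov{L'})=\gr\Hom_A(L,L')$, every $\ov A$-module is isomorphic to some $\ov L$, and $\tau^-\ov L\cong\ov{\tau^-L}$. Moreover $\Ext^1_{\ov A}(\ov L,\ov{L'})$ is concentrated in degrees $\le-2$.
\end{lem}

\begin{proof}
For non-projective $y$ the sequences
\begin{gather*}
0\to\Pi(-,\tau y)\to\bigoplus_{\gamma\colon w\to y}\Pi(-,w)\to\rad\Pi(-,y)\to0,\\
0\to\Pi(y,-)\to\bigoplus_{\gamma\colon w\to y}\Pi(w,-)\to\rad\Pi(\tau y,-)\to0
\end{gather*}
are right exact by the definition of $\Pi$. They are exact on the left since the dimensions agree with those in $\ind A$. For projective $y$ the first sequence is exact with its left term omitted.

Thus $\Pi$ has global dimension at most $2$, and $\Hom(S_y,P)=\Ext^1(S_y,P)=0$ whenever $P$ is a projective contravariant functor and $S_y$ is the simple functor at a non-projective vertex. So restriction to the projective vertices is fully faithful on projective functors, which is the first claim. It also follows that the modules $\ov L$ are closed under kernels. If $I$ is an indecomposable injective, then $\ov I$ has simple socle by the first claim. It has the dimension of the injective envelope of this socle, so it is injective. Hence every $\ov A$-module is of the form $\ov L$.

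The displayed sequences now give the almost split sequences for $\ov A$. Both of their maps have degree $1$, so their classes have degree $-2$. Finally, a non-split extension by an indecomposable $\ov{L'}$ pulls back to the almost split sequence starting at $\ov{L'}$, and all homomorphisms lie in degrees $\ge0$.
\end{proof}

\subsection*{A family of representation varieties}
Choose a basis of $A$ which contains a complete set of primitive orthogonal idempotents, and is adapted to these and to the filtration by the spaces $\rad^k(A,A)$. From now on $Q$ has one arrow $\alpha$ for each of the other basis elements, and $\deg\alpha\geq1$ is its level in the filtration.

An adapted basis identifies any module $L$ with $\ov L$ as a vector space. Then $\alpha$ acts as $\sum_{k\ge0}L_\alpha^{(k)}$, with $L^{(k)}_\alpha$ of degree $\deg\alpha+k$. Put
\[
L(t)_\alpha=\sum_k t^kL_\alpha^{(k)}.
\]
This is a module for the algebra $A(t)$ obtained by deforming the structure constants in the same way. We have $A(1)=A$, $A(0)=\ov A$ and $L(0)=\ov L$. Similarly $f\in\rad^j(L,L')$ gives $f(t)\colon L(t)\to L'(t)$, in which the component of degree $j+k$ is multiplied by $t^k$. An adapted basis of $\Hom_A(L,L')$ gives in this way a basis of $\Hom(L(t),L'(t))$ for every $t\in K$. For $t\ne0$ this follows by rescaling, and for $t=0$ it is Lemma~\ref{l:standard}.

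Let $G=\Gd$ and let $H=G\times\Gm$ act on $\Rep_{KQ}(\dd)\times\Af^1$, with $\zeta\in\Gm$ acting by
\[
\zeta\cdot(x,t)=((\zeta^{\deg\alpha}x_\alpha),\zeta^{-1}t).
\]
The set of pairs for which $x$ is an $A(t)$-module is partitioned by the irreducible $H$-stable sets
\[
\bO_N=\{(g\cdot N(t),t): g\in G,\ t\in K\}.
\]
For a $G$-stable subset $X$ of $\Rep_A(\dd)$, let $\bX$ be the union of the $\bO_N$ with $N\in X$. We use reduced scheme structures.

\begin{pro}\label{p:family}
Let $X\subseteq\Rep_A(\dd)$ be closed and $G$-stable, and let $N\in X$.
\begin{itemize}
\item[(1)] $\bX$ is closed and flat over $\Af^1$, with fibre $X$ at $t=1$.
\item[(2)] $\bO_N$ is locally closed and smooth over $\Af^1$.
\item[(3)] If $X$ is smooth at $N$, then $\bX\to\Af^1$ is smooth along $\bO_N$.
\end{itemize}
\end{pro}

\begin{proof}
(1) The function $h_Z(x,t)=\dim\Hom(Z(t),x)$ is upper semicontinuous, with value $[Z,N]$ on $\bO_N$. By \cite{Z1}, we have $N\in\ov{\mcO_M}$ if and only if $[Z,N]\ge[Z,M]$ for all $Z$. Thus $\bX$ is closed. The part with $t\ne0$ is dense and isomorphic to $X\times\Gm$, which gives the rest.

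(2) By (1), $\bO_N$ is locally closed. The spaces $\Hom(N(t),x)$ form a vector bundle on it, and $G\times\Af^1$ is the open subset of isomorphisms in this bundle. So $G\times\Af^1\to\bO_N$ is smooth and surjective.

(3) The point $N$ lies on only one component of $X$, so by (1) we may assume $X=\ov{\mcO_M}$. By flatness it suffices to show that the scheme-theoretic fibre at $t=0$ is smooth at $\ov N$. This fibre has pure dimension $\dim X$.

For $Z\in\mcZ$ the function $h_Z$ is constant near $(\ov N,0)$ on the reduced scheme $\bX$. So, as in Lemma~\ref{l:bound}, the tangent space to the fibre has dimension at most
\[
\dim\mcO_N+\dim\bigl(\Hom_{\ov A}(\tau^-\ov N,\ov N)/[\ov\mcZ]\bigr).
\]
By Lemmas \ref{l:layers} and \ref{l:standard} the second term is $\dim(\Hom_A(\tau^-N,N)/[\mcZ])$. By Theorem~\ref{t:smooth} the sum is $\dim X$.
\end{proof}

\section{Weighted blow-ups of orbits}\label{s:weighted}

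A \emph{filtration} $\mcI$ on a scheme $T$ will mean a decreasing sequence of ideals $\mcI_k$, with $\mcI_k=\mcO_T$ for $k\le0$ and $\mcI_j\mcI_k\subseteq\mcI_{j+k}$, such that the algebra $\bigoplus_{k\ge0}\mcI_k$ is finitely generated. Following W\l odarczyk \cite{W}, put
\[
B(T,\mcI)=\Spec_T\Bigl(\bigoplus_{k\in\mathbb Z}\mcI_ku^{-k}\Bigr)\setminus V(\mcI_ku^{-k}:k>0).
\]
The grading gives an action of $\Gm$. The stack $[B(T,\mcI)/\Gm]$ is the \emph{weighted blow-up}, that is, the stack-theoretic Proj of $\bigoplus_{k\ge0}\mcI_k$. The locus $u\ne0$ is $(T\setminus V(\mcI_1))\times\Gm$, and the locus $u=0$ maps into $V(\mcI_1)$. The construction commutes with flat pullback.

\subsection*{One orbit}
Fix a closed $G$-stable subset $X$ of $\Rep_A(\dd)$. The next result says that blowing up $\bO_N$ leaves only the singularities of its complement, after the base change $(t,u)\mapsto tu$.

\begin{pro}\label{p:one}
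Let $\bX'$ be an $H$-stable open subset of $\bX$ which contains $\bO_N$ as a closed subset, and let $\bX''=\bX'\setminus\bO_N$. There is an $H$-stable filtration $\mcI$ on $\bX'$ with the following properties.
\begin{itemize}
\item[(1)] $V(\mcI_1)=\bO_N$, and each $V(\mcI_k)$ is flat over $\Af^1$.
\item[(2)] There are smooth morphisms over $\Af^2=\Spec K[t,u]$
\[
B(\bX',\mcI)\longleftarrow V\longrightarrow\{(x,t,u)\in\bX''\times\Af^2:t(x)=tu\},
\]
of which the first is surjective. Where $u\ne0$, the two resulting maps from $V$ to $\bX$ differ by the action of a morphism to $H$.
\end{itemize}
\end{pro}

\begin{proof}
\emph{A slice.} Let $\lambda(\zeta)=(g_\zeta,\zeta)\in H$, where $g_\zeta$ acts as $\zeta^{-j}$ on the part of $\ov N$ of degree $j$. Then $\lambda(\zeta)$ sends $(N(t),t)$ to $(N(\zeta^{-1}t),\zeta^{-1}t)$. So $\lambda$ preserves the line $\ell=\{(N(t),t)\}$ and fixes $o=(\ov N,0)$. Say that a function $f$ has degree $k$ if $f(\lambda(\zeta)s)=\zeta^kf(s)$. Thus $t$ has degree $-1$.

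Choose a graded complement $C$ to the tangent space of the orbit of $\ov N$ in $\Rep_{KQ}(\dd)$. Let $S$ be the scheme-theoretic intersection of $\bX$ with $\{(N(t)+c,t):c\in C\}$. The action map $a\colon G\times S\to\bX$ is smooth at $(1,o)$ of relative dimension $[N,N]$, being a base change of the corresponding map of ambient spaces. The tangent space at $o$ to the fibre $t=0$ of $S$ embeds in $\Ext^1_{\ov A}(\ov N,\ov N)$, and $\lambda(\zeta)$ acts as $\zeta^{-j}$ on classes of degree $j$. So by Lemma~\ref{l:standard} the cotangent space of this fibre lies in positive degrees.

Any $\lambda$-stable open neighbourhood of $o$ in $S$ contains $\ell$, and contains an affine one obtained by inverting a function of degree $0$. Shrinking $S$ in this way, we may assume that $S\subseteq\bX'$, that $a$ is smooth, and that $R=K[S]$ satisfies:
\begin{itemize}
\item[(a)] $R/tR$ is zero in negative degrees;
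\item[(b)] the elements of positive degree generate the ideal of $\ell$;
\item[(c)] $S\cap\bO_N=\ell$ as schemes.
\end{itemize}
It suffices to check these locally at $o$. For (a), an element of negative degree in $R/tR$ lies in every power of the maximal ideal. For (b), these elements define a subscheme which contains $\ell$ and has one-dimensional tangent space. For (c), the intersection is a smooth curve, by Proposition~\ref{p:family}(2) and the smoothness of $a$.

Let $J_k$ be the ideal of $R$ generated by the elements of degree at least $k$.

\emph{Descent.} We show that the ideals $\mcO_G\otimes J_k$ descend along $a$. Let $\mcG$ be the affine scheme $\{(g,s)\in G\times S:gs\in S\}$, with the maps $p(g,s)=s$ and $q(g,s)=gs$. We need $p^*J_k=q^*J_k$. Let $\lambda$ act on $\mcG$, by conjugation on $g$, so that $p$ and $q$ are equivariant.

By (c), the scheme $p^{-1}(\ell)$ is the family of groups $\Aut N(t)$. Its coordinate ring is generated by $t$, the inverse of the determinant, and the coordinates with respect to an adapted basis $f(t)$ of the endomorphisms. These have degrees $-1$, $0$ and $-j$ respectively, where $j\ge0$ is the level of $f$. So by (b), any $h\in K[\mcG]$ of degree $k>0$ has the form $\sum p^*(f_i)h_i$, with $f_i$ of positive degree and $h_i$ of degree $k-\deg f_i$. By induction on $k$ we get $h\in p^*J_k$.

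Thus $p^*J_k$ is the ideal generated by all elements of $K[\mcG]$ of degree at least $k$. The equivariant involution $(g,s)\mapsto(g^{-1},gs)$ gives the same description of $q^*J_k$. So we obtain a filtration $\mcI$ on the image of $a$, with $V(\mcI_1)=\bO_N$, and we extend it by unit ideals to $\bX'$. It is stable under $G$ and $\lambda$, so under $H$.

\emph{The blow-up.} By (a), $J_k=K[t]R_{\ge k}$ for all $k$. So the part of $J_k$ of degree $j<k$ is $t^{k-j}R_k$. Since $t$ is a non-zero-divisor in $R$, it is also one in the graded ring $R/J_k$. This proves (1).

There is a homomorphism
\[
R[t',u]/(t-t'u)\to\bigoplus_{k\in\mathbb Z}J_ku^{-k},\qquad f\mapsto fu^{-\deg f},\quad t'\mapsto t,\quad u\mapsto u,
\]
where $f\in R$ is homogeneous. It is surjective by the description of $J_k$. It is bijective after inverting $u$, and its source is flat over $K[t',u]$, so it is an isomorphism. Using (b), we obtain
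\[
B(S,J)\cong\{(s,t',u)\in(S\setminus\ell)\times\Af^2:t(s)=t'u\},
\]
and for $u\ne0$ the structure map to $S$ sends $(s,t',u)$ to $\lambda(u)s$.

Let $V$ be the disjoint union of $G\times B(S,J)$ and $\bX''\times\Gm$. It is a smooth cover of $B(\bX',\mcI)$. Define the second map in (2) by $(g,s,t',u)\mapsto(gs,t',u)$ on the first part, and by $(x,u)\mapsto(u^{-1}\cdot x,t(x),u)$ on the second. The former is a base change of $a$ and the latter is an open immersion, which proves (2).
\end{proof}

\subsection*{Desingularization of orbit closures}
We use the following result.

\begin{thm}[{Bergh \cite[Theorem 1.2]{Be}}]\label{t:bergh}
Let $\mcY$ be a smooth algebraic stack of finite type over $K$, with finite inertia and diagonalizable stabilizers, and let $D$ be an ordered simple normal crossing divisor on it. There is a sequence of blow-ups with smooth centres and root constructions along boundary components, after which the coarse space is smooth, and the transform of $D$ together with the exceptional divisors induces a simple normal crossing divisor on it. The sequence is functorial for smooth stabilizer-preserving morphisms.
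\end{thm}

\begin{proof}[Proof of Theorem \ref{t:strong}]
List the orbits in $X\setminus\Omega$ as $\mcO_{N_1},\dots,\mcO_{N_r}$, in order of increasing dimension. Let $X^i$ be the open subset of $X$ obtained by removing the first $i$ of them, and put
\[
P_i=\{(x,u_1,\dots,u_i)\in\bX^i\times\Af^i:t(x)=u_1\cdots u_i\}.
\]
Thus $P_0=X$. Starting with $Y_0=X$, we construct schemes $Y_i$ over $X\times\Af^i$, with an action of $G\times\Gm^i$, having the following properties.
\begin{itemize}
\item[(i)] The preimage $Y_i^\circ$ of $X^i$ is the locus $u_1\cdots u_i\ne0$, and it equals $X^i\times\Gm^i$.
\item[(ii)] There are smooth morphisms $Y_i\leftarrow V_i\to P_i$ over $\Af^i$, the first surjective, and over $Y_i^\circ$ the two maps from $V_i$ to $\bX$ differ by a morphism to $H$.
\end{itemize}

Given $Y_i$, take $\mcI$ and $V$ from Proposition~\ref{p:one}, with $\bX'=\bX^i$ and $N=N_{i+1}$. Pull back $V(\mcI_k)$ to $Y_i^\circ$, and let $\mcJ_k$ be the ideal of its scheme-theoretic closure in $Y_i$. It is stable under $G\times\Gm^i$.

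The pullbacks to $V_i$ of $\mcJ_k$ from $Y_i$ and of $\mcI_k$ from $P_i$ are equal. Indeed they agree over $Y_i^\circ$, since $\mcI$ is $H$-stable. Moreover $u_1\cdots u_i$ is a non-zero-divisor modulo each of them: for the first by construction, and for the second by the flatness in Proposition~\ref{p:one}(1). In particular $\mcJ$ is a filtration. Put $Y_{i+1}=B(Y_i,\mcJ)$, with $u_{i+1}=u$. Then (i) holds.

Let $V_i'=V_i\times_{Y_i}Y_{i+1}$. It is a smooth cover of $Y_{i+1}$. By the equality just proved, it is also smooth over
\[
B(P_i,\mcI\mcO_{P_i})=B(\bX^i,\mcI)\times_{\Af^1}\Af^i,
\]
where we have used flatness again. So $V_{i+1}=V_i'\times_{B(\bX^i,\mcI)}V$ is a smooth cover of $Y_{i+1}$ which is smooth over $V\times_{\Af^1}\Af^i$, and hence over $P_{i+1}$. The assertion about $H$ follows from those for $V_i$ and $V$. This gives (ii).

Now $X^r=\Omega$, so $P_r\to\Af^r$ is smooth by Proposition~\ref{p:family}(3). By (ii), so is $Y_r\to\Af^r$. Thus $\mcY=[Y_r/\Gm^r]$ is a smooth stack, and the $u_i$ define a simple normal crossing divisor on it with complement $\Omega$. Since it is obtained from $X$ by weighted blow-ups, it has finite inertia, and its stabilizers are subgroups of $\Gm^r$.

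Apply Theorem~\ref{t:bergh}. Functoriality for $\Omega\to\mcY$ and $\Omega\to\Spec K$ shows that $\Omega$ is left unchanged. Functoriality for the action and the projection $G\times\mcY\to\mcY$ shows that the sequence is $G$-equivariant. Taking invariants under a diagonalizable group preserves finite generation, so each ordinary or weighted blow-up induces a projective morphism of coarse spaces, namely the Proj of the invariant Rees algebra. A root construction does not change the coarse space. Hence the final coarse space is the required desingularization.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{A quadric cone.}\label{s:quadric}
Let $A$ be given by the quiver $1\xrightarrow{a}2\xrightarrow{b}3$ with the relation $ba=0$. Let $M=P_1\oplus P_2\oplus S_2^{n-2}$ with $n\ge3$, where $P_i$ and $S_i$ are the indecomposable projective and simple modules. Then $\ov{\mcO_M}$ is the quadric $ba=0$ in $K^n\times(K^n)^*$.

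At the vertex $N=S_1\oplus S_2^n\oplus S_3$, the category $\mcZ$ consists of the projectives, and $\tau^-N=S_1^n\oplus S_2$. The two sides in Theorem~\ref{t:smooth} are $2n$ and $2n-1$. All other points are smooth.

The desingularization of \cite{CBS} chooses a line between $\im a$ and $\ker b$. So it has fibre $\mathbb P^{n-2}$ over the smooth points with $a=0$ and $b\ne0$. With $\Omega$ the smooth locus, the orbifold of \S\ref{s:weighted} is obtained by blowing up the vertex alone, all coordinates having weight $2$. Its coarse space is the ordinary blow-up.

\subsection{Commuting matrices.}\label{s:comm}
In \cite{CBS,PS} one chooses a finite-dimensional algebra $B$ and an idempotent $e$ with $eBe=A$. A quiver Grassmannian of $M$ is then desingularized inside quiver Grassmannians of $c(M)$, where $c$ is the intermediate extension functor. We show that in general no choice of $B$ makes the closure of the set of generic submodules $c(U)$ smooth.

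Let $A$ have arrows $a_0,a_1,a_2\colon1\to2$ and $b_0,b_1,b_2\colon2\to3$, with relations $b_ia_j=b_ja_i$. Let $M$ be the injective envelope of $S_3^2$ and let $\dd=(2,2,2)$. Consider the open set $X$ of submodules $U$ on which $a_0$ and $b_0$ are invertible. Using these maps to identify the three spaces of $U$ with $M_3=K^2$, we identify $X$ with the variety of commuting pairs $(x_1,x_2)$ of $2\times2$ matrices. It is irreducible of dimension $6$, and its tangent space at a pair of scalars has dimension $8$.

For any $B$, the module $c(U)$ is the image of $Be\otimes_KU\to\Hom_K(eB,U)$. This map is given by a fixed matrix of polynomials, evaluated at $(x_1,x_2)$. After inverting some non-zero polynomial $f$, that matrix is equivalent to a constant one. So $U\mapsto c(U)$ is a morphism on the open subset of $X$ where $f(x_1,x_2)$ is invertible. Over this subset, the closure of its image maps isomorphically to $X$. But the subset contains pairs of scalars, so this closure is singular.

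The same holds for the submodules $\ker(c(M)\to c(M/U))$ used in \cite{PS}. Indeed $M/U$ is obtained from a fixed $A$-$K[x_1,x_2]$-bimodule, free over $K[x_1,x_2]$, by tensoring with $K^2$, so the argument applies to $c(M/U)$ as well.

\end{document}
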